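# A volume-law boundary phase of the uniformly measured two-dimensional cluster state without postselection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the boundary of a square-lattice cluster state whose other qubits are all measured along $M=\cos\theta\,Z+\sin\theta\,X$. When every outcome is postselected to be $+1$, tensor network calculations find a volume law only at $\theta=\pi/2$. We prove that for outcomes drawn from the Born rule this point widens into a phase. There is a $\theta_1<\pi/2$ such that, for all $\theta\in(\theta_1,\pi/2)$, every Rényi entropy of the boundary obeys a volume law with probability exponentially close to one, however deep the bulk is. For small $\theta$, an area law holds for every outcome. The boundary therefore has an entanglement transition strictly between $0$ and $\pi/2$, although neither the state nor the measurement basis is random.

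## I. Introduction

Monitored quantum circuits can pass from volume-law to area-law entanglement as the measurements become stronger [1,2]. A similar transition is expected at the boundary of a shallow two-dimensional (2D) circuit whose bulk is measured, where it controls the cost of simulation by matrix product states [3,4]. Most of the evidence comes from numerics and replica calculations.

The cluster state, the standard resource for measurement-based computation [5], is a natural test case. Liu, Zhou and Chen [6] reported a boundary transition in simulations with random $X$ or $Z$ measurements. Guo, Zhang, Bi and Yang [7] went beyond stabilizer measurements by using a uniform axis $M$. They found numerically an area law for every $\theta<\pi/2$, with a cat state for $\theta>1.371$. Their phase diagram describes one postselected record. An experiment on $6\times6$ qubits, with the axis in a different vertical plane, has since shown signatures of a transition without postselection [8].

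Long-range measurement-induced entanglement has been proved for random circuits [9,10]. In particular, McGinley, Ho and Malz [10] obtained an extensive lower bound at constant depth and local dimension. Those proofs average over random gates. The model of Ref. [7] offers no such average, and near $\theta=\pi/2$ it is a weak perturbation of a Clifford automaton with freely moving gliders [11].

In this paper we prove that this model, with Born outcomes, has both a volume-law phase and an area-law phase. We know of no earlier proof of a volume law for the measured cluster state on an interval of polar angles. The reduction to a sum over interfaces is modeled on Ref. [10], and the coarse graining is in the spirit of work on Kac potentials [12]. The main new step is a truncated second moment, which factorizes over light rays and replaces the gate average.

## II. Measurements on the 2D cluster state

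Let $|\Psi\rangle=\prod\mathrm{CZ}\,|+\rangle^{\otimes\mathcal V}$ be the cluster state on a square lattice $\mathcal V$ with $L_y$ layers, open or periodic along $x$. The upper layer, at $y=-1$, is the boundary. All other qubits are measured along $M$. A record $m$ has projector $\Pi_m$ and leaves a pure boundary state $\psi_m$. We write $\mathbb E$ for the Born average and set
$$p=\tfrac12(1-\sin\theta),\qquad \eta=\cos\theta=2\sqrt{p(1-p)}.$$

We identify sets of sites with binary functions. Let $\partial\sigma$ be the set of sites with an odd number of neighbors in $\sigma$. Then
$$|\Psi\rangle\langle\Psi|=2^{-|\mathcal V|}\sum_\sigma G_\sigma,\qquad G_\sigma=\pm X^\sigma Z^{\partial\sigma}. \tag{1}$$
We call the sites of $f=\partial\sigma$ *corners*, and put $\phi_z=(-1)^{\sigma(z)}$. On absent sites $\sigma=0$. These are the variables of a plaquette spin model [13].

**Lines.** In the coordinates $u=(x+y)/2$, $v=(y-x)/2$, the sites form two sublattices, $\mathbb Z^2$ and $(\mathbb Z+\frac12)^2$. A *row* has fixed $v$, a *column* has fixed $u$, and both are called *lines*. The bits entering $z$ along its row and its column are
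$$b_z=\sigma\big(z+(-\tfrac12,\tfrac12)\big)+\sigma\big(z-(\tfrac12,\tfrac12)\big),\qquad b'_z=\sigma\big(z+(\tfrac12,-\tfrac12)\big)+\sigma\big(z-(\tfrac12,\tfrac12)\big)\pmod 2 .$$
The bit carried by a line flips exactly at the corners on that line.

A *dimer* consists of the sites $(u,v)$ and $(u+\frac12,v+\frac12)$, with $u,v\in\mathbb Z$. A *track* is the pair of lines through a row or column of dimers.

**Blocks.** We use the constants $\alpha=2^{-26}$ and $\nu=10^{-6}$. Three further constants $\gamma,\mu,K$ are chosen, in this order, in Appendix B. None depends on $\theta$, and $1/\mu\ge4$ is a power of two. Let $L$ be the power of two with $K\le pL<2K$. The symbols $O$ and $o$ refer to $p\to0$ with all constants fixed. In particular $pL^2=O(L)$.

The block $Q_{ij}$ consists of the dimers with $iL\le u<(i+1)L$ and $jL\le v<(j+1)L$. Each of its $2L$ tracks has two *ends*, carrying the two incoming or the two outgoing bits. An end is *occupied* unless both bits vanish.

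The tracks with coordinate $1/(2\mu)$ modulo $1/\mu$ are *test tracks*. Each side of a block meets $r=\mu L$ of them. A side is *loud* if more than $\alpha r$ of these ends are occupied, and *quiet* otherwise. Adjacent blocks agree on their common side. The number of quiet values of the test bits is
$$\sum_{k\le\alpha r}\binom rk3^k\le e^{\nu r}. \tag{2}$$
A block is *mixed* if it has both a loud side and a quiet side.

We will also use the following fact. Suppose $P$ runs over a coset of a group that is Clifford equivalent to the Pauli group of $k$ qubits, modulo phases. Then
$$\sum_P|\langle\Phi'|P|\Phi\rangle|^2\le2^k\|\Phi\|^2\|\Phi'\|^2. \tag{3}$$
Indeed, the sum is $2^k$ times the squared Hilbert–Schmidt norm of a partial trace of a rank-one operator.

## III. Analytical results

Divide the boundary into $A$ and $\bar A$, and let $\lambda_{\max}$ be the largest eigenvalue of the reduced state of $\psi_m$ on $A$.

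**Theorem.**

*(a) There are constants $\theta_1<\pi/2$ and $c,C>0$ with the following property. Let $\theta\in(\theta_1,\pi/2)$ and $L_y\ge\ell$. Suppose that $\ell$ consecutive boundary sites in $A$ are followed by $\ell$ consecutive sites in $\bar A$. Then*
$$\mathbb E\,\lambda_{\max}\le\exp\!\big(-c\ell+C/\cos^2\theta\big). \tag{4}$$

*(b) If $0\le\tan(\theta/2)\le1/500$, the von Neumann entropy of any interval is bounded by an absolute constant, for every record and every system size.*

By Markov's inequality, (4) gives $\lambda_{\max}\le e^{-c\ell/2}$ outside a set of records of exponentially small probability. Every Rényi entropy, including the von Neumann entropy, is then at least $c\ell/2$. A state of Schmidt rank $\chi$ has fidelity at most $\chi e^{-c\ell/2}$ with $\psi_m$, so matrix product states need exponential bond dimension.

Part (a) rests on the fact that mixed blocks are costly. For a function $F(\sigma)$, put $\rho_F=2^{-|\mathcal V|}\sum_\sigma F(\sigma)G_\sigma$.

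**Proposition.** *Let $p$ be small enough. Take the cluster state on a finite part of the lattice, with all qubits outside a set $R_0$ measured along $M$. Let $P$ be a Pauli operator on $R_0$, and let $F$ be the indicator that $j$ given sides have given statuses. Suppose that $B$ given blocks, complete and fully measured, are mixed whenever $F(\sigma)=1$ and $G_\sigma$ restricts to $P$ on $R_0$ up to phase. Then*
$$\sum_m\big|\mathrm{tr}[(\Pi_m\otimes P)\rho_F]\big|\le(2e^{\nu r})^{j}\,e^{-rB/4000}. \tag{5}$$

### A. Volume-law phase

We first deduce (a) from the Proposition. Place the cut between $x=-1$ and $x=0$, with $A$ on the left. Let $N=\lfloor\ell/2L\rfloor$, and assume $N\ge1$.

**Local operations.** Consider the triangle of blocks with $i+j\le-1$ and $i,j\ge-N$. The $2N$ blocks with $i+j=-1$ protrude above the boundary, and we call them *teeth*. The $N$ left teeth lie over $A$ and the $N$ right teeth over $\bar A$. Each tooth has two exposed sides.

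Each party completes its teeth with $|+\rangle$ ancillas and CZ gates. It also attaches *probe* qubits, each on the integer site just beyond the exposed end of a test track. The right party puts a probe on all $r$ test tracks of each exposed side. The left party uses only $r'=16\alpha r$ of them. Call the left and right probe sets $R$ and $R'$. All remaining qubits are then measured along $M$.

These operations are local. They cannot decrease $\lambda_{\max}$ on average [14], because a measurement by one party decomposes the other party's reduced state, and the largest eigenvalue is convex. Hence
$$\mathbb E\lambda_{\max}\le(\mathbb E\,\mathrm{tr}\rho_R^2)^{1/2},\qquad \mathrm{tr}\rho_R^2=2^{-|R|}\sum_{P\text{ on }R}\langle P\rangle^2, \tag{6}$$
where $\rho_R$ is conditioned on all outcomes.

The $X$ and $Z$ exponents of $G_\sigma$ on a probe are the two bits of the corresponding track end. In every term of (1) that contributes to $\langle P\rangle$, the exposed right sides are therefore quiet. An exposed left side is loud if $P$ has weight greater than $r'/16$ on it. Call a left tooth *good* if this weight condition holds on both exposed sides.

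**Interface.** Suppose $P$ has at least $N/2$ good teeth. Regard all exposed left sides as loud, and give the other sides their actual statuses.

Explore the interface between loud and quiet sides, starting at the origin. It moves along half-diagonals of blocks, each separating a loud side from a quiet one, and turns toward the loud side when it has a choice. It never repeats a half-diagonal. Neighboring exposed sides have equal statuses except at the origin, so the interface must reach $u=-NL$ or $v=-NL$. We stop it there.

There are at most $3^k$ interfaces with $k$ steps. The occurrence of each is specified by the statuses of at most $2k$ sides.

Every visited block is mixed, except possibly a left tooth that is not good. Let $B$ count the visited blocks other than these exceptions. The interface visits each of the $N$ shells $\min(i,j)=-1,\dots,-N$, and each shell contains exactly one left tooth. Thus $B\ge N/2$. A block has four half-diagonals, so $k\le4(B+N)\le12B$. Summing (5) over interfaces gives, for small $p$,
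$$\mathbb E|\langle P\rangle|\le\sum_{B\ge N/2}\ \sum_{k\le12B}(12e^{2\nu r})^ke^{-rB/4000}\le e^{-rN/10^4}. \tag{7}$$
Since $|R|=2Nr'$ and $\langle P\rangle^2\le|\langle P\rangle|$, these operators contribute at most $2^{|R|}e^{-rN/10^4}\le e^{-Nr'}$ to the mean purity.

**Remaining operators.** Any other $P$ has weight at most $r'/16$ on some $\lceil N/2\rceil$ of the $2N$ exposed left sides. There are at most $4^N$ choices of these sides, and at most $e^{0.31r'}$ such operators on each. Applying (3) to the other qubits of $R$ bounds their contribution by
$$4^N\big(e^{0.31r'}2^{-r'}\big)^{N/2}\le4^Ne^{-0.19Nr'}.$$

Altogether $\mathbb E\,\mathrm{tr}\rho_R^2\le e^{-Nr'/6}$. By (6),
$$\mathbb E\lambda_{\max}\le e^{-c(\ell-2L)},\qquad c=2\alpha\mu/3 .$$
This also holds trivially when $N=0$. Since $2L\le16K/\cos^2\theta$, Eq. (4) follows.

### B. Mixed blocks

We now prove the Proposition, using two lemmas established in the appendices.

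**Labels and cost.** A site of a block $Q$ is *inner* if its four neighbors lie in $Q$. The other sites form the *rim*. Let $\mathcal C_Q$ be the space fixed by the stabilizers of the inner sites.

An operator $X^\sigma Z^f$ on $Q$ has nonzero matrix elements in $\mathcal C_Q$ only if $f=\partial\sigma$ on the inner sites. Solving the rim equations successively then extends $\sigma$ to the outside neighbors of $Q$, in 16 ways, so that $f=\partial\sigma$ on all of $Q$. Only the end bits of the four outermost tracks can depend on this choice.

The *label* $\omega$ consists of all end bits, together with the values of $\sigma$ on the lowest site of $Q$ and on the site below it. The incoming data in $\omega$ and the corners determine $\sigma$ layer by layer, since the equation at $z$ fixes $\sigma(z+(\frac12,\frac12))$.

Undo the CZ gates inside $Q$. Up to sign, $X^\sigma Z^f$ then acts on $\mathcal C_Q$ as a rim Pauli operator $P_\omega$, and at most 16 labels give the same operator. At a track end, one bit is the $Z$ exponent on a rim site. The other is the sum of the $X$ exponents on that site and the next one along the side. Apart from $O(1)$ bits at the vertices of the block, these two bits are flipped by a single $Z$ and by an $X$ string running from that site to a vertex. For any set of ends, the commutation matrix of these operators is triangular with unit diagonal, so (3) applies.

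Call a set of labels a *cylinder of dimension $k$* if $k$ ends are free and all other end bits are prescribed. Define the *cost* of a nonnegative function $W(\omega)$ as the least value of $\sum_ja_j2^{k_j}$ over all bounds $W\le\sum_ja_j1_{C_j}$, where $a_j\ge0$ and $C_j$ is a cylinder of dimension $k_j$. For unit vectors,
$$\sum_\omega W(\omega)|\langle\Phi'|P_\omega|\Phi\rangle|^2\le O(1)\,\mathrm{cost}(W). \tag{8}$$
This bound multiplies over blocks, even for entangled vectors, because (3) applies to products of cosets.

**Collisions.** Consider sets $D\subset Q$ with $\partial D=D$ on the inner sites. Solving this equation upward and downward determines $D$ from two consecutive layers within distance $\sqrt L$ of the widest layer of $Q$, together with $O(\sqrt L)$ further bits. So there are $2^{O(L)}$ such sets. If $|D|=O(L)$, one of these pairs of layers contains only $O(\sqrt L)$ sites of $D$. Hence
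$$\#\{D:\ |D|=O(L)\}\le e^{O(\sqrt L\ln L)}=e^{o(L)}. \tag{9}$$

**Cells.** Let $s$ and $g$ be powers of two within a factor of two of $\sqrt{\ln L}$ and $L^{1/(10s)}$, respectively. For each $i=1,\dots,s$, tile $Q$ by *level-$i$ rectangles* of width $L/g^{2i-1}$ in $u$ and height $g^{2i}$ in $v$. Also divide $Q$ into stripes of width $g$ in $u$, colored $1,\dots,s$ cyclically.

A *cell* is the color-$i$ part of a level-$i$ rectangle. The cells partition $Q$, and there are $sL/g=o(L/\ln L)$ of them. Each cell has two *halves* $H$, one on each sublattice. Put
$$n=p|H|=pgL/s\gg\ln L .$$

**Truncation.** The rotation $V=\prod_{z\in Q}(\sqrt{1-p}+\sqrt p\,X_zZ_z)$ satisfies $V^\dagger X_zV=M_z$. Write $V=\sum_aV_a$, where $a_H$ counts the factors $X_zZ_z$, or *faults*, in $H$. With $|m\rangle$ the $X$ basis, the projector on $Q$ is
$$\Pi_m=\sum_tE^t_m,\qquad E^t_m=\sum_{a+a'=t}V_{a'}^\dagger|m\rangle\langle m|V_a .$$
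There are $e^{o(L)}$ pairs $(a,a')$.

Put $\tau_H=t_H/2n$, $I(\tau)=\tau\ln\tau-\tau+1$ and $\epsilon=\mu/1000$. Call $t$ *typical* if
$$2n\sum_HI(\tau_H)\le\epsilon L. \tag{10}$$
Since $\tau\le I(\tau)+e-1$, a typical $t$ has $\sum_Ht_H=O(L)$.

**Atypical terms.** Let $\pi_a$ be the probability of the counts $a$ for independent faults of probability $p$. Let $\Phi\in\mathcal C_Q$ be a unit vector. In $\|V_a\Phi\|^2$, two fault sets interfere only if their difference $D$ obeys $\partial D=D$ on the inner sites. The pairs with a given $D$ contribute at most $\pi_a$, by Cauchy–Schwarz. They also contribute at most $\eta^{|D|}$, by dropping the constraint on counts. Splitting the sum at $|D|=L$ and using (9) gives
$$\|V_a\Phi\|^2\le e^{o(L)}\pi_a+2^{O(L)}\eta^L\le e^{o(L)}\max(\pi_a,e^{-\epsilon L}).$$
If $a+a'$ is atypical, the Chernoff bound and the convexity of $I$ give $\pi_a\pi_{a'}\le e^{-\epsilon L}$. The norms on $\mathcal C_Q$ therefore satisfy
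$$\sum_{a+a'\text{ atypical}}\|V_a\|\,\|V_{a'}\|\le e^{-r/2000+o(L)}. \tag{11}$$

**Typical terms.** Weighting each fault by $\xi$ turns the one-site projector into
$$\tfrac12\Big[1-p+p\xi^2+(-1)^m\big((1-p-p\xi^2)X+\eta\xi Z\big)\Big].$$
With $k_H=|f\cap H|$, it follows that
$$E_m^t=2^{-|Q|}\sum_{\sigma,f}(-1)^{m\cdot(\sigma+f)}c_t(\sigma,f)\,X^\sigma Z^f, \tag{12}$$
$$c_t(\sigma,f)=1[\sigma\cap f=\emptyset]\ \eta^{|f|}\prod_H\,[\xi^{\,t_H-k_H}]\prod_{z\in H\setminus f}(1-p+p\xi^2\phi_z), \tag{13}$$
where $[\xi^j]$ extracts a coefficient. Let $W_t(\omega)$ be the sum of $c_t^2$ over the configurations with label $\omega$.

A *pattern* declares each cell active or idle. There are $e^{o(L)}$ patterns. Assign the matrices
$$\begin{pmatrix}1-2p&2p\\2p&1-2p\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&1-p\end{pmatrix} \tag{14}$$
to active and idle sites, respectively. Let $T$ be their ordered product along a line. For a pattern $\mathcal A$, define
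$$W_{\mathcal A}(\omega)=\prod_{\text{lines}}\big(T_{b_{\rm in}b_{\rm out}}+e^{-K}\big).$$

**Lemma 1.** *For small $p$ and every typical $t$, we have $W_t\le e^{35\epsilon L}\sum_{\mathcal A}W_{\mathcal A}$.*

**Lemma 2.** *For suitable $\gamma,\mu,K$, small $p$ and every pattern, $\mathrm{cost}(1_{\rm mixed}W_{\mathcal A})\le e^{-0.3r}$.*

Let $\tilde E^t_m$ retain only the mixed terms of (12). Two contributing terms with the same $\sigma+f$ differ by a set $D=\sigma+\sigma'=f+f'$ counted in (9). Cauchy–Schwarz, Parseval's identity, Eq. (8) and the two lemmas give, for unit vectors in $\mathcal C_Q$,
$$\Big(\sum_m|\langle\Phi'|\tilde E_m^t|\Phi\rangle|\Big)^2\le e^{o(L)}\sum_{\omega\text{ mixed}}W_t(\omega)|\langle\Phi'|P_\omega|\Phi\rangle|^2\le e^{-r/4}. \tag{15}$$
Each step multiplies over blocks.

**Proof of the Proposition.** Expand the projector on each of the $B$ blocks into typical and atypical terms. By hypothesis, replacing each typical $E^t_m$ by $\tilde E^t_m$ does not change the trace.

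Next expand $F$ in characters. Multiplying each $G_\sigma$ by $(-1)^{\sigma\cdot Y}$ amounts to conjugating by $Z^Y$. By (2), $\rho_F$ is therefore a linear combination of the states $Z^Y|\Psi\rangle\langle\Psi|Z^Y$, with coefficients of total modulus at most $(2e^{\nu r})^j$. The test bits involve no inner sites, so each $Z^Y|\Psi\rangle$ lies in $\mathcal C_Q$ for every one of the $B$ blocks.

For one such state, apply $V_a$ and $V_{a'}$ on the atypical blocks. Fix the outcomes $m'$ outside the typical blocks, and absorb $P$ into the ket. This gives vectors $\Phi_{m'}$ and $\Phi'_{m'}$ to which the product form of (15) applies. The remaining sum $\sum_{m'}\|\Phi_{m'}\|\|\Phi'_{m'}\|$ is bounded by Cauchy–Schwarz and (11). Each block thus contributes at most
$$e^{-r/8+o(L)}+e^{-r/2000+o(L)}\le e^{-r/4000}.\qquad\blacksquare$$

### C. Area-law phase

Part (b) follows from a standard cluster expansion. Put $\vartheta=\tan(\theta/2)$. The two measurement bras are proportional to $\langle0|+\vartheta\langle1|$ and $\langle1|-\vartheta\langle0|$. Expand around their leading terms. The amplitude of a boundary bit string is then a product of one-site and nearest-neighbor signs, multiplied by
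$$\Xi=\sum_{\Omega\subset\text{bulk}}(-1)^{\#\text{edges in }\Omega}\prod_{z\in\Omega}(\pm\vartheta).$$
The sign at $z$ depends on a boundary bit only if $z$ lies directly below it.

This is a gas of connected sets $\Gamma$ with weights $\pm\vartheta^{|\Gamma|}$. At most $(4e)^k$ connected sets of size $k$ contain a given site, and $5\sum_{k\ge1}(4e^3\vartheta)^k\le1$. Hence
$$\sum_{\Gamma'\text{ touching }\Gamma}\vartheta^{|\Gamma'|}e^{2|\Gamma'|}\le|\Gamma| .$$
Under this condition, the Kotecký–Preiss theorem [15] expresses $\ln\Xi$ as a sum over connected clusters. Those that contain a given site and have at least $j$ sites have total absolute weight at most $e^{-j}$.

Let $A$ be an interval and $k\ge1$. Discard the clusters that depend both on $\bar A$ and on a bit of $A$ farther than $k$ from $\bar A$. Every amplitude changes by a relative amount at most a constant times $e^{-k}$. The resulting state factorizes once at most $2k$ bits of $A$ are fixed. The Schmidt weights beyond the first $4^k$ therefore sum to at most a constant times $e^{-2k}$, which bounds the entropy. $\blacksquare$

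## IV. Conclusions and Discussions

We have proved that the uniformly measured cluster state has a volume-law boundary for an interval of angles below $\pi/2$, and an area-law boundary near $\theta=0$. The volume-law bound holds for arbitrarily large depth. Its coefficient stays positive as $\theta\to\pi/2$, and it takes effect beyond a length of order $1/\cos^2\theta$.

This is compatible with Ref. [7], which concerns a single record. Near $\pi/2$, our result shows that all weakly entangled records together have exponentially small probability. The area law found there for postselected outcomes does not describe a typical run.

The constants are far from optimal, and we have not made $\theta_1$ explicit. We have also not located the transition or shown that it is unique. These questions remain open, as does the extension to axes with a $Y$ component, such as those of Ref. [8].

## Appendix A: Factorization over lines

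We prove Lemma 1. Fix a typical $t$ and a label $\omega$. Only configurations with $k_H\le t_H$ contribute, so $|f|=O(L)$. Put $\kappa_H=k_H/2n$, and let an overbar denote an average over $H$.

The constants $\tau_{\max},\Lambda_0,\delta_1,\delta_2$ and a finite set $\mathcal Z\ni1$ of positive numbers are fixed in step 3. They do not depend on $p$. Assign a pattern to each configuration by declaring a cell idle exactly when $\kappa_H\le\delta_1$ in both halves.

### 1. Change of measure

For any choice of $\Lambda_H\in\{1,\Lambda_0\}$, apply Cauchy's estimate to (13) on $|\xi|^2=\Lambda_H$. Since $p^2L^2$ and $p|f|$ are bounded,
$$c_t^2\le O(1)\prod_{z\in f}2p(1+\phi_z)\prod_H\exp\Big(2n\big[-1+\Lambda_H|\bar\phi|-(\tau_H-\kappa_H)\ln\Lambda_H\big]\Big). \tag{A1}$$

On each row, define a vector $h$ after the last site by $h(b_{\rm out})=1$ and $h(1-b_{\rm out})=e^{-K}$. Propagate it backward with the matrices (14). Let $h_z$ be its value just after $z$, and put
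$$w_z=h_z(1-b_z)/h_z(b_z).$$
Define $w'_z$ in the same way on columns. These ratios lie in $[1/C_0,C_0]$, with $C_0=e^{4K}$. Between corners they change by $O(p)$ per step. Telescoping along a row gives
$$1=h_{\rm start}(b_{\rm in})\prod_{z\in f}w_z\prod_{z\text{ active}}[1+2p(w_z-1)]^{-1}\prod_{z\text{ idle}}(1-pb_z)^{-1}, \tag{A2}$$
and $h_{\rm start}(b_{\rm in})\le T_{b_{\rm in}b_{\rm out}}+e^{-K}$.

Given a pattern and numbers $\zeta_H\in\mathcal Z$, define a probability measure $\mathbb P_{\mathcal A,\zeta}$ on corner sets. Visit the sites layer by layer, and make $z\in H$ a corner with probability $2p\zeta_H(1+\phi_z)w_zw'_z$. This number is determined by $\omega$ and the earlier corners.

Multiplying (A1) by (A2) for every row and column yields
$$c_t^2\le O(1)\,W_{\mathcal A}(\omega)\,\mathbb P_{\mathcal A,\zeta}(f)\,\exp\Big(2n\sum_H\Gamma_H\Big), \tag{A3}$$
where
$$\Gamma_H=-\kappa\ln\zeta+\zeta\,\overline{(1+\phi)ww'}-1+\Lambda|\bar\phi|-(\tau-\kappa)\ln\Lambda+\begin{cases}2-\bar w-\bar w'&\text{active},\\ \frac12(\bar b+\bar b')&\text{idle}.\end{cases}$$
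There are $e^{o(L)}$ vectors $\zeta$, so we may choose $\zeta$ and $\Lambda$ separately for each configuration.

Call a family of corner sets *negligible* if its total weight $\sum(4p)^{|f|}$ is eventually smaller than $e^{-C'L}$ for every fixed $C'$. Such a family can be ignored, since $c_t^2\le O(1)(4p)^{|f|}$ and $W_{\mathcal A}\ge e^{-4KL}$. It suffices to show that, outside a negligible family,
$$2n\sum_H\Gamma_H\le34\epsilon L. \tag{A4}$$

### 2. Regular cells

Call a half *flat* if $|\bar\phi|\le\delta_2$ and $|\overline{\phi ww'}|\le\delta_2$. We claim that, outside a negligible family, all but $o(L/n)$ cells have two properties:

- (i) In both halves, $\overline{ww'}=\bar w\,\bar w'+o(1)$.
- (ii) If one half has $\kappa>\delta_1$, the other half is flat.

We call such cells *regular*. The proof uses an energy increment over scales, as in regularity lemmas [16].

**Negligible families.** Up to a factor $e^{O(L)}$, the weight $(4p)^{|f|}$ is the probability of $f$ under a Poisson process of intensity $4p$. We estimate probabilities for this process.

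The *margins* of a rectangle are the first and last fractions $s^{-1/8}$ of its width. The sites that lie in the margins of their own cell's rectangle have density $o(1)$. The number of corners on them is Poisson with mean $o(L)$, so it is $o(L)$ outside a negligible family.

A level-$i$ rectangle consists of $g^2$ *sub-bands* of height $g^{2i-2}$. Call it *aligned* for a sublattice if there are two columns such that:

- the number $k$ of its corners on that sublattice between the columns lies in $[\delta_1n,g^{3/2}]$;
- the parity of the number of these corners below a sub-band is the same for all but a fraction $s^{-1/4}$ of the sub-bands.

Reveal the columns and sublattices of all corners. Then reveal their heights to resolutions $g^{2s},g^{2s-2},\dots,1$. The step from $g^{2i}$ to $g^{2i-2}$ assigns independent uniform sub-bands. It decides all level-$i$ alignment events, which are conditionally independent.

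For a fixed pair of columns, spread the $k$ corners uniformly within their sub-bands. After rescaling, they are independent uniform points of $[0,1]$. Alignment forces the even spacings or the odd spacings to have total length at most $s^{-1/4}+g^{-1/2}\le2s^{-1/4}$. A sum of $j\ge k/2$ specified spacings is distributed as the $j$th order statistic. Each case therefore has probability at most $2^k(2s^{-1/4})^{k/2}$.

The conditional probability of an alignment event is thus at most
$$2L^2(8s^{-1/4})^{\delta_1n/2}=:e^{-\Omega n},$$
and $\Omega\to\infty$ because $n\gg\ln L$. More than $\Omega^{-1/2}L/n$ such events occur with probability at most $2^{2sL/g}e^{-\sqrt\Omega L}$. This is negligible.

**Discarding cells.** Take a configuration outside these two families. Discard a cell if it has more than $\delta_1n$ corners in the margins, if its rectangle is aligned, or if its rectangle contains more than $g^{3/2}$ corners. Since $|f|=O(L)$, only a fraction $o(1)$ of the cells is discarded.

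In a remaining cell, all but a fraction $o(1)$ of the rows and columns meet no corner inside the rectangle. There $w$ is a function of the row, and $w'$ a function of the column, up to $O(1/g)$. This proves (i).

For each column $u$, put
$$\Theta_u(v)=\phi_{(u,v)}\,\big(1,w_{(u,v)}\big)\in\mathbb R^2 .$$
Let $\mathsf A_i$ average over the bands of height $g^{2i}$. The differences $(\mathsf A_{i-1}-\mathsf A_i)\Theta_u$ are orthogonal, so their mean squares sum to $O(1)$. Define the *defect* of a column in a level-$i$ rectangle as the mean square of this difference over the rectangle's height. Its average over levels, rectangles and columns is $O(1/s)$.

Discard also the fraction $o(1)$ of cells whose rectangle has mean defect greater than $s^{-1/2}$ on either sublattice. There are $O(L/n)$ cells in all, so we have discarded $o(L/n)$.

**Proof of (ii).** Let a remaining cell have halves $H,H'$ with $\kappa_H>\delta_1$. On the sublattice of $H'$, choose columns $u_1,u_2$ in the two margins with defects $O(s^{-3/8})$. At least $\delta_1n$ corners of $H$ lie between them. Let $\beta_1,\beta_2$ be the averages of $\Theta_{u_1},\Theta_{u_2}$ over the rectangle's height.

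On a sub-band without corners, $\phi_{(u,v)}\phi_{(u_1,v)}$ is a sign $\chi_u$ independent of $v$. Hence
$$\mathsf A_{i-1}\Theta_u=\chi_u\,\mathsf A_{i-1}\Theta_{u_1}+O(1/g). \tag{A5}$$
Up to a sign common to all sub-bands, $\chi_u$ is given by the parity of the corners on the sublattice of $H$ that lie in lower sub-bands, between $u_1$ and $u$.

Suppose $|\beta_1|>\delta_2/2C_0$. By (A5) and the defect bounds, $\chi_{u_2}\beta_1-\beta_2$ has mean square $O(s^{-3/8})$ over the sub-bands without corners. One of the two signs makes its norm at least $|\beta_1|$. That sign therefore occurs on a fraction $O(s^{-3/8})$ of them. For small $p$ the rectangle would be aligned, a contradiction.

Thus $|\beta_1|\le\delta_2/2C_0$. By (A5), the average of $\Theta_u$ over the rectangle's height has norm at most $\delta_2/2C_0+o(1)$ for every $u$. Weighting the columns by $1$ or by $w'\le C_0$ shows that $H'$ is flat.

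### 3. Exponents

The choice $\zeta=\Lambda=1$ always gives $\Gamma_H\le2C_0^2+2$. Use it for irregular cells and for cells with some $\tau_H>\tau_{\max}$. The latter number $O(L/(n\tau_{\max}))$. For large $\tau_{\max}$, these cells together contribute at most $\epsilon L/2$ to (A4).

For the other cells, write $\lesssim$ for an inequality with an arbitrarily small additive error. The error is made small by choosing $\mathcal Z$ rich enough, then $\Lambda_0$ large, then $\delta_1\le1/4$ and $\delta_2$ small, and finally $p$ small. We show that
$$\Gamma_H+\Gamma_{H'}\lesssim33\,[I(\tau_H)+I(\tau_{H'})]. \tag{A6}$$

*Idle cells.* Take $\Lambda=1$ and $\zeta$ small, so that the two terms containing $\zeta$ are $\lesssim0$. Apart from a fraction $O(1/g)$ of the sites, a nonzero bit in $H$ compares two unequal signs in $H'$. Each site of $H'$ enters at most four such comparisons, and the minority sign has density $(1-|\bar\phi_{H'}|)/2$. Hence
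$$\tfrac12(\bar b+\bar b')_H\le1-|\bar\phi_{H'}|+o(1).$$
The same holds with the halves exchanged, so $\Gamma_H+\Gamma_{H'}\lesssim0$.

*Active cells.* The inequality $\kappa\ln x-x\le\kappa\ln\kappa-\kappa$ gives
$$\inf_{\zeta>0}\big(-\kappa\ln\zeta+\zeta\bar w\bar w'\big)+1-\bar w-\bar w'\le I(\kappa).$$
For a flat half, take $\Lambda=\Lambda_0$. By (i),
$$\Gamma\lesssim I(\kappa)-(\tau-\kappa)\ln\Lambda_0=I(\tau)+\int_\kappa^\tau\ln\frac1{\Lambda_0x}\,dx\le I(\tau)+\frac1{\Lambda_0}. \tag{A7}$$
If both halves have $\kappa>\delta_1$, both are flat by (ii), and (A6) follows.

Otherwise $\kappa_H>\delta_1\ge\kappa_{H'}$, and $H'$ is flat. On $H$, take $\Lambda=1$ and use $1+\phi\le2$. Since $I(\kappa)\le1+I(\tau)$ and $\kappa\le\tau\le I(\tau)+e-1$,
$$\Gamma_H\lesssim I(\kappa_H)+\kappa_H\ln2+1\le2I(\tau_H)+4 .$$
If $\tau_{H'}\ge1/2$, the first bound in (A7) gives $\Gamma_{H'}\lesssim1-\frac14\ln\Lambda_0\le-4$. If $\tau_{H'}<1/2$, it gives $\Gamma_{H'}\lesssim1$, while $33I(\tau_{H'})\ge33I(1/2)>5$. In both cases (A6) holds.

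Make the error in (A6) at most $\epsilon/8K$. Summing over cells and using (10) gives (A4). Summing (A3) over $f$, $\zeta$ and $\mathcal A$ proves Lemma 1. $\blacksquare$

## Appendix B: Cost of a mixed block

We prove Lemma 2. Implied constants in this appendix are absolute. The cost of a product over tracks is at most the product of the costs. The two lines of a track have the same matrix $T$. Let $a$ and $d$ be $p$ times its numbers of active and idle dimers, so that $a+d\ge K$.

**One track.** Both matrices in (14) are symmetric and preserve the cone $h(0)\ge h(1)\ge0$. Applying this to $(1,0)$ and $(1,1)$ gives $T_{01},T_{10}\le T_{00}$ and $T_{11}\le2T_{00}$. Also $0\le\det T\le e^{-K}$.

Put $\beta=T_{10}/T_{00}$ and $\beta'=T_{01}/T_{00}$. Then
$$T_{11}-T_{00}\beta\beta'\le\min\big(e^{-K}/T_{00},\,2T_{00}\big)\le\sqrt2\,e^{-K/2},$$
so $T_{ij}\le T_{00}\beta^i\beta'^j+\sqrt2e^{-K/2}$. For the two bits at an end,
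$$\beta^{b_1+b_2}\le(1-\beta)\,1[b_1=b_2=0]+\beta,$$
which has cost at most $1+\beta$. The cost of the track is therefore at most
$$(T_{00}+T_{10})(T_{00}+T_{01})+O(e^{-K/2}). \tag{B1}$$

The two factors are survival probabilities of a two-state chain started in state $0$ at either end. The chain flips with probability $2p$ at active sites. In state $1$ it is killed with probability $p$ at idle sites. Each factor is at most $1$.

For small $\gamma$ and then large $K$, we distinguish three kinds of track.

- *Impure: $a,d\ge\gamma$.* Cut the track where its active weight is halved. One part has idle weight at least $\gamma/2$, and we start the chain at the opposite end. Without killing, it is in state $1$ with probability at least $\gamma/2$ throughout that part. Keeping the killing only on idle weight $\gamma/2+O(p)$ there shows that the product in (B1) is at most $1-\gamma^2/10$.
- *Idle: $a<\gamma$.* Every entry of $T$ except $T_{00}$ is at most $2\gamma+e^{\gamma-K}$. If a given end must be occupied, the cost is at most $12\gamma$.
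- *Active: $d<\gamma$.* Every entry is at most $\frac12+e^{-K}$. If a given end must be unoccupied, the cost is at most $2(\frac12+2e^{-K})^2\le0.6$.

**The block.** The error terms in (B1) produce an overall factor $\exp[O(e^{-K/2})L]$, which we restore at the end. If at least $\gamma L$ tracks are impure, the cost is at most $e^{-\gamma^3L/10}$.

Suppose fewer are impure. Let $x$ be the fraction of active tracks in one direction, and $x'$ the fraction of idle tracks in the other. Each crossing of two such tracks is an idle dimer on the active track or an active dimer on the idle one. Hence
$$xx'L^2\le(x+x')L\gamma/p,$$
which gives $\min(x,x')\le2\gamma/K\le\gamma$. Applying this with both choices of direction shows that all but a fraction $2\gamma$ of the tracks in each direction are of one common kind. The same holds for the test tracks, because patterns are constant on aligned groups of $g$ tracks and $1/\mu$ divides $g$.

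If the common kind is active, use the quiet side of the block. At least $(1-\alpha-2\gamma)r$ active test tracks are unoccupied there. Summing over the side and its set of occupied test ends bounds the cost by
$$4e^{\nu r}(0.6)^{(1-\alpha-2\gamma)r}.$$

If the common kind is idle, use the loud side. For $\gamma\le\alpha/4$, at least $\alpha r/2$ idle test tracks are occupied there. The cost is at most
$$4\cdot2^r(12\gamma)^{\alpha r/2}.$$

Choose $\gamma$ so small that both expressions are at most $e^{-r/3}$ for large $r$. Next choose $\mu\le\gamma^3/10$, so that the impure case obeys the same bound. Finally choose $K$ so large that the omitted factor is at most $e^{r/30}$. The cost is then at most $e^{-0.3r}$ in every case. $\blacksquare$
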